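\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Nearly free curves and binary forms]
{Nearly free plane curves and syzygies of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of A. Dimca's characterization of nearly free
plane curves by their global Tjurina numbers. Restriction to a suitable line
reduces it to the fact that $(x,y)$ is the only homogeneous ideal of colength one
in $\C[x,y]$. No vector bundles, cohomology or free resolutions are needed.
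\end{abstract}

\maketitle

\section{Introduction}

This note is devoted to a simple proof of the main result of A. Dimca's paper
\cite{Dmax}. Let us first recall that result.
Fix a reduced curve $C:f=0$ of degree $d$ in $\PP^2$, where $f\in S=\C[x,y,z]$.
Write $\nabla f=(f_x,f_y,f_z)$, and let
$$AR(f)=\{\theta\in S^3 \ : \ \theta\cdot\nabla f=0\}$$
be the module of Jacobian syzygies, graded by the degree of the components of
$\theta$. The least degree of a nonzero syzygy is denoted by $r=mdr(f)$.
As in \cite{Dmax}, unions of concurrent lines are excluded, so that $r\geq 1$.
A. A. du Plessis and C.T.C. Wall proved in \cite{duPCTC} that the global Tjurina
number $\tau(C)$ is at most
$$\tau(r)_{max}=(d-1)(d-r-1)+r^2,$$
and that for $r<d/2$ this value is attained exactly by the free curves.
The next value corresponds to the nearly free curves of Dimca and G. Sticlaru
\cite{DStNF}, whose definition is recalled in the next section.

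\begin{thm}[{Dimca \cite[Theorem 1.3]{Dmax}}]
\label{thm1}
Assume that $r=mdr(f)\leq d/2$. Then the curve $C$ is nearly free if and only if
$\tau(C)=\tau(r)_{max}-1$.
\end{thm}

The original proof uses the cohomology of the bundle of logarithmic vector fields
along $C$ and a Lefschetz type theorem from \cite{DPop}. The shorter proofs known
to us are of two kinds. The first kind divides $AR(f)$ by a syzygy $\rho$ of degree
$r$. The quotient is, up to a shift, an ideal of $S$ called the Bourbaki ideal,
and one has to show that it is the full ideal of a point. Ph. Ellia \cite{E} carries
this out with Chern classes and sections of rank two vector bundles, and M. Jardim,
A. Nasrollah Nejad and A. Simis \cite{JNS} with free resolutions and perfect ideals;
see also \cite[Theorem 5.1]{DStJump}. The second kind, due to Dimca and Sticlaru
\cite[Corollary 5.4]{DStBetti}, computes $\tau(C)$ from the minimal resolution of the
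Jacobian algebra. It depends on Hilbert's syzygy theorem and on the inequalities
among the shifts in this resolution given in \cite[Lemma 1.1]{HS}.

We restrict the syzygies to a line which misses the zeros of $\nabla f$ and of
$\rho$. The restrictions are then described by one homogeneous ideal
$I\subset\C[x,y]$, and a dimension count gives
$$\dim \C[x,y]/I=\tau(r)_{max}-\tau(C).$$
Both conditions in Theorem \ref{thm1} say that $I=(x,y)$, so the two implications
are obtained together. The reason why no homological argument is required is
that $\tau(C)$ measures an ideal of $S$ only in large degrees, whereas it measures
the ideal $I$ in all degrees at once. Our tools are unique factorization, linear
algebra and the graded Nakayama lemma.

The idea of restricting to a line comes from M. Yoshinaga's freeness criterion,
see \cite{Yo}. It was applied to nearly free curves by T. Abe and Dimca \cite{AD},
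who use splitting types of vector bundles and the Lefschetz type theorem quoted
above. The use of the cross product of syzygies goes back to \cite{duPCTC}.
Remark \ref{rk1} explains how our steps are related to these works.

The second section contains the definitions and a lemma on binary forms.
In the third section we prove Theorem \ref{thm1}, and we note that the results of
du Plessis and Wall for $r\leq d/2$ come with it. Nearly free curves have two other
customary definitions. In the last section we derive the theorem for these as well,
so that not even the equivalence of the definitions has to be quoted.

\section{Nearly free curves and binary forms}

Let $J_f=(f_x,f_y,f_z)\subset S$ be the Jacobian ideal and $M(f)=S/J_f$ the Jacobian
algebra. By Euler's formula, $J_f$ defines a finite subscheme of $\PP^2$ whose
local rings are the Tjurina algebras of the singularities of $C$. Its length is
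$\tau(C)$, that is
\begin{equation}
\label{tau}
\dim M(f)_k=\tau(C) \quad \text{for } k\gg 0.
\end{equation}
This is all we need to know about Tjurina numbers.

\begin{definition}
\label{def1}
The curve $C$ is {\it free} if $AR(f)$ is a free $S$-module. It is
{\it nearly free} if $AR(f)$ is minimally generated by three homogeneous syzygies,
of degrees $d_1$, $d-d_1$, $d-d_1$, for some $d_1\leq d/2$.
\end{definition}

This is the form of the definition used in the proof in \cite{Dmax}.
For a nearly free curve one necessarily has $d_1=r$.

Set $R=\C[x,y]$ and call a vector $u\in R^3$ {\it primitive} if its components have
no nonconstant common factor. For a primitive $u$ and any $\sigma\in R^3$, the cross
product satisfies
\begin{equation}
\label{gauss}
u\times\sigma=0 \ \Longrightarrow \ \sigma\in Ru.
\end{equation}
Indeed, $\sigma=(a/b)u$ for a fraction $a/b$ in lowest terms, and $b$ is a constant
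since it divides all the components of $u$.

The following lemma is a special case of the Hilbert--Burch theorem, familiar from
the theory of $\mu$-bases of rational curves \cite{CSC}. We give a direct proof.

\begin{lem}
\label{lem1}
Let $r\geq 1$ and $s\geq r-1$. Let $u,g\in R^3$ be primitive homogeneous vectors of
degrees $r$ and $r+s$ respectively, with $u\cdot g=0$. Then the module
$$K=\{\sigma\in R^3 \ : \ \sigma\cdot g=0\}$$
has a basis $u,\eta$, where $\eta$ is homogeneous of degree $s$ and $u\times\eta=g$.
\end{lem}

\proof
For any $\sigma\in K$ we have
$g\times(u\times\sigma)=(g\cdot\sigma)u-(g\cdot u)\sigma=0$,
and hence $u\times\sigma\in Rg$ by \eqref{gauss}.
Since $K_s$ is the kernel of a linear map $R_s^3\to R_{r+2s}$, we have
$$\dim K_s\geq 3(s+1)-(r+2s+1)>s-r+1=\dim (Ru)_s.$$
Choose $\eta\in K_s\setminus Ru$. By \eqref{gauss}, $u\times\eta$ is nonzero. It is
a multiple of $g$ of the same degree as $g$, so after scaling $\eta$ we get
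$u\times\eta=g$. In particular $u$ and $\eta$ are independent over $R$.
Finally, if $\sigma\in K$ and $u\times\sigma=hg$, then $u\times(\sigma-h\eta)=0$,
and \eqref{gauss} gives $\sigma-h\eta\in Ru$.
\endproof

\section{Proof of the main result}

From now on $r\leq d/2$. We set $s=d-1-r$, so that
$$s\geq r-1 \quad\text{and}\quad \tau(r)_{max}=r^2+rs+s^2.$$

\subsection{Proof of Theorem \ref{thm1}}
\label{proof1}

Fix a nonzero syzygy $\rho\in AR(f)_r$. Its components have no common factor, by the
minimality of $r$, so $\rho$ vanishes at only finitely many points of $\PP^2$.
The same holds for $\nabla f$, since $C$ is reduced. Choose a line missing all these
points, and coordinates in which this line is $z=0$. A bar will denote the
substitution $z=0$.

The vectors $u=\bar\rho$ and $g=\overline{\nabla f}$ have no zero on the line, hence
they are primitive, and Lemma \ref{lem1} gives $K=Ru\oplus R\eta$. The restricted
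syzygies form a graded submodule $A=\{\bar\theta : \theta\in AR(f)\}$ of $K$ which
contains $u$. Therefore
\begin{equation}
\label{split}
A=Ru\oplus I\eta
\end{equation}
for some homogeneous ideal $I\subset R$. Moreover, $z\theta\in AR(f)$ implies
$\theta\in AR(f)$, and so
\begin{equation}
\label{quot}
A\simeq AR(f)/zAR(f).
\end{equation}

Now we count dimensions. For a graded module $W$, let $W_{\leq k}$ be the sum of its
components of degree at most $k$. Set
$p(k)=\binom{k+2}{2}=\dim S_k=\dim R_{\leq k}$.
By \eqref{quot} we have $\dim A_j=\dim AR(f)_j-\dim AR(f)_{j-1}$ for every $j$. The
space $AR(f)_k$ is the kernel of a map $S_k^3\to S_{k+r+s}$ whose cokernel is
$M(f)_{k+r+s}$. Hence for $k\gg0$, using \eqref{tau}, we get
\begin{align*}
\dim A_{\leq k}&=\dim AR(f)_k=3p(k)-p(k+r+s)+\tau(C),\\
\dim K_{\leq k}&=p(k-r)+p(k-s).
\end{align*}
Since $p(k+e)-p(k)=e(k+\frac32)+\frac12e^2$, we have
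$$p(k-r)+p(k-s)+p(k+r+s)-3p(k)=\frac{r^2+s^2+(r+s)^2}{2}=\tau(r)_{max}.$$
Subtracting the two dimensions, we find
\begin{equation}
\label{key}
\dim R/I=\dim K/A=\tau(r)_{max}-\tau(C).
\end{equation}
Thus $\tau(C)=\tau(r)_{max}-1$ if and only if $I=(x,y)$.

On the other hand, by \eqref{quot} and the graded Nakayama lemma, the minimal
generators of $AR(f)$ over $S$ and those of $A$ over $R$ have the same list of
degrees. By \eqref{split} this list is
\begin{equation}
\label{degrees}
r,\ s+e_1,\ \ldots,\ s+e_m,
\end{equation}
where $e_1,\ldots,e_m$ are the degrees of the minimal generators of $I$.
As $d-r=s+1$, the curve $C$ is nearly free if and only if $I$ is minimally generated
by two linear forms, that is, if and only if $I=(x,y)$. \qed

\medskip

The same formulas contain the following results of \cite{duPCTC}, which were not
used above.

\begin{cor}[du Plessis and Wall]
\label{cor1}
For $r\leq d/2$ one has
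$$\tau(r)_{max}-r^2\leq\tau(C)\leq\tau(r)_{max}.$$
The upper bound is attained if and only if $C$ is free, and then $r<d/2$.
\end{cor}

\proof
The upper bound follows from \eqref{key}. The module $AR(f)$ has rank two, so it is
free exactly when it has two generators. By \eqref{degrees} this means that $I$ is
principal. Since $I$ has finite colength, this in turn means that $I=R$. In this
case there is a generator of degree $s$, hence $r\leq s$ and $r<d/2$.

For the lower bound, take $c\in\C^3$. The syzygy $\nabla f\times c$ restricts to
$g\times c=qu+h\eta$, with $q\in R$ and $h\in I$. Then
$hg=u\times(g\times c)=(u\cdot c)g$, so $u\cdot c\in I$. As $u$ is primitive, two
general choices of $c$ give coprime forms of degree $r$ in $I$, and hence
$\dim R/I\leq r^2$.
\endproof

\begin{rk}
\label{rk1}
Each step of the proof has a known counterpart for the vector bundle $E$ associated
to $AR(f)$. Lemma \ref{lem1} says that $E$ has splitting type $(r,s)$ along our line,
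in agreement with the description of the jumping lines in \cite[Section 5]{DStJump}.
The ideal $I$ is the reduction modulo $z$ of the Bourbaki ideal studied there.
Formula \eqref{key} is an instance of the equality $\dim K/A=c_2(E)-rs$ in
\cite[Theorem 1.45]{Yo}, on which \cite[Theorem 1.1]{AD} is based. Generators are
lifted from a line in \cite[Theorem 5.1]{AD}, in the case of arrangements.
Our contribution is to observe that for a line missing the zeros of $\rho$ and
$\nabla f$ all these steps become elementary, and that the decomposition
\eqref{split} then yields the whole theorem.
\end{rk}

\section{The other definitions of nearly free curves}

Let $N(f)\subset M(f)$ be the submodule of elements killed by a power of the ideal
$(x,y,z)$. It is the quotient of the saturation of $J_f$ by $J_f$, and it is finite
dimensional. In \cite{Dmax} the conditions (ii) and (iii) below are listed as
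equivalent to Definition \ref{def1}, and (ii) is the original definition in
\cite{DStNF}. Both can be read off from the ideal $I$.

\begin{thm}
\label{thm2}
For $r\leq d/2$ the following conditions are equivalent.

\noindent (i) $\tau(C)=\tau(r)_{max}-1$.

\noindent (ii) $N(f)\neq0$, and $\dim N(f)_k\leq1$ for all $k$.

\noindent (iii) For some integers $1\leq d_1\leq d_2$, the minimal resolution of
$M(f)$ is
$$0\to S(-d-d_2)\to S(1-d-d_1)\oplus S(1-d-d_2)^2\to S(1-d)^3\to S.$$
\end{thm}

We keep the notation of subsection \ref{proof1} and set $t=2d-r-3$.
The map $\delta$ in the proof of the next lemma is an explicit form of a connecting
morphism used in \cite[Section 2]{AD}.

\begin{lem}
\label{lem2}
The kernel $Z$ of the multiplication by $z$ on $M(f)$ is generated over $R$ by one
element $w\in N(f)_t$, whose annihilator in $R$ is $I$.
\end{lem}

\proof
For $\sigma\in K\subset S^3$, the polynomial $\sigma\cdot\nabla f$ is divisible by
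$z$. Let $\delta(\sigma)$ be the class of $(\sigma\cdot\nabla f)/z$ in $M(f)$. This
defines an $R$-linear map $\delta:K\to Z$, which raises degrees by $d-2$.

If $zh=\theta\cdot\nabla f$ with $\theta=\bar\theta+z\theta'\in S^3$, then
$\bar\theta\in K$, and $\delta(\bar\theta)$ is the class of $h-\theta'\cdot\nabla f$,
that is, the class of $h$. So $\delta$ is surjective. Next, $\delta(\sigma)=0$ if and
only if $\sigma-z\theta\in AR(f)$ for some $\theta\in S^3$. So $\ker\delta=A$.
By \eqref{split}, the element $w=\delta(\eta)$ generates $Z$ and has annihilator $I$.
Its degree is $s+d-2=t$. It lies in $N(f)$ because it is killed by $z$ and by $I$,
and $I$ contains a power of $(x,y)$ by \eqref{key}.
\endproof

\subsection{Proof of Theorem \ref{thm2}}

By \eqref{key}, condition (i) means that $I=(x,y)$. By Lemma \ref{lem2} this is the
same as $\dim Z=1$.

Suppose that $\dim Z=1$. Then $N(f)\ne0$. The top nonzero component of $N(f)$ is
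killed by $z$, so it equals $Z$. Multiplication by $z$ is therefore injective on all
the lower components, and each of them embeds in $Z$ by a power of $z$. This
proves (ii).

Conversely, assume (ii). The top nonzero component of $N(f)$ lies in $Z$, so
$w\neq0$ and $N(f)_t=\C w$. Hence $z$ kills $N(f)_t$. Now $t$ does not depend on the
line chosen in subsection \ref{proof1}, so $N(f)_t$ is killed by the equation of
every line missing the zeros of $\rho$ and $\nabla f$. These equations span $S_1$.
It follows that $xw=yw=0$, and $\dim Z=1$.

It remains to treat (iii). Since $r\geq1$, the three partial derivatives generate
$J_f$ minimally. Hence (iii) says that $AR(f)$ has the minimal resolution
\begin{equation}
\label{res}
0\to S(-d_2-1)\to S(-d_1)\oplus S(-d_2)^2.
\end{equation}
As $z$ is a nonzerodivisor on $S$ and on $AR(f)$, the minimal resolution of $AR(f)$
reduces modulo $z$ to the minimal resolution over $R$ of
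$A\simeq R(-r)\oplus I(-s)$. If $I=(x,y)$, this gives \eqref{res} with $d_1=r$ and
$d_2=s+1$. Conversely, \eqref{res} implies that $d_1=r$ and that $I$ has two minimal
generators of the same degree $e=d_2-s$, whose relations are generated in degree
$e+1$. These two forms are coprime, since $I$ has finite colength, so their
relations are generated in degree $2e$. Hence $e=1$ and $I=(x,y)$. \qed

\end{document}
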